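# Complete CP-violating operator bases for spin-1 resonances in the left–right dynamical Higgs framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extending the electroweak group to $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$ opens new bosonic sources of CP violation. We determine all of them in the non-linear theory with a light singlet Higgs, and prove completeness and independence. At order $p^4$ there are 119 CP-odd structures modulo total derivatives, and 83 once the equations of motion are used. The existing list of 80 misses at least 39 of the former and 17 of the latter. At order $p^6$ we give a minimal basis of 2502 CP-odd operators, and at all higher orders an exact counting formula. The CP-even bases follow as well. We also identify a CP-odd invariant at order $p^2$, and integrate out the right-handed fields exactly in the mixing.

## I. Introduction

The baryon asymmetry of the universe suggests that CP is violated beyond the Standard Model, and the symmetry-breaking sector is a natural place to look. If that sector is strongly coupled, it is described at low energies by the electroweak chiral Lagrangian [1] with a light singlet Higgs [2,3]. For the Standard Model gauge group, minimal bases are now known through order $p^6$ [4,5], together with Hilbert series [6,7].

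Less is known when spin-1 resonances are added through the group $\mathcal G=SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$. Zhang, Wang, Ge and Wang gave a bosonic $p^4$ Lagrangian [8]. Its CP-even part was enlarged in Ref. [9], and its CP-odd part by Ruan, Shu and Yepes [10]. These lists stop at $p^4$ and come without a proof of completeness. We know of no later basis for this theory.

In this work we show that the CP-odd list is incomplete, replace it by a minimal basis, and extend the construction beyond $p^4$. Each structure counted below multiplies an arbitrary function of $h$.

| | CP-odd | CP-even |
|---|---|---|
| $p^4$, entries in Ref. [10] | 80 | – |
| $p^4$, off-shell basis | 119 | 148 |
| $p^4$, on-shell basis | 83 | 106 |
| $p^6$, on-shell basis | 2502 | 2631 |

Several tools are borrowed. Conformal representations and the counting of linearized operators come from Ref. [11], the CP grading from Refs. [7,12], soft contact amplitudes from Refs. [5,13], and coordinates adapted to the field equations from Ref. [14]. The passage from the linearized to the gauged theory is proved here. It needs care, since at order $p^4$ the non-linear terms produce additional relations, which we determine exactly.

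## II. Theoretical framework

The Goldstone matrices $\mathbf U_{L,R}$ have covariant derivatives

$$D_\mu\mathbf U_j=\partial_\mu\mathbf U_j+ig_jW_{j\mu}\mathbf U_j-\tfrac i2g'B_\mu\mathbf U_j\tau^3 .$$

Throughout, $j,k,l\in\{L,R\}$ and $r,s\in\{B,L,R\}$. We split the building blocks of Refs. [8,10] into components of definite electric charge $Q$:

$$
\begin{aligned}
-i\,\mathbf U_j^\dagger D_\mu\mathbf U_j&=\Big[\tfrac12z_j\tau^3+\tfrac1{\sqrt2}(w_j^+\tau^++w_j^-\tau^-)\Big]_\mu,\\
g_j\mathbf U_j^\dagger W_{j\mu\nu}\mathbf U_j&=\Big[\tfrac12N_j\tau^3+\tfrac1{\sqrt2}(X_j^+\tau^++X_j^-\tau^-)\Big]_{\mu\nu},\qquad N_{B\mu\nu}=g'B_{\mu\nu},
\end{aligned}\tag{1}
$$

with $\tau^\pm=(\tau^1\pm i\tau^2)/2$. These objects are inert under $SU(2)_L\otimes SU(2)_R$. Their covariant derivative is $\nabla=\partial+ig'QB$, and $\nabla$ also denotes the colour derivative of the gluon field strength $G$.

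The gauge $\mathbf U_L=\mathbf U_R=1$ shows that every invariant operator is a neutral, colourless polynomial in (1), $\partial h$, $G$ and their derivatives. Its coefficients $\mathcal F(h)$ are formal power series.

We write $(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu$ and $\tilde X^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}X_{\rho\sigma}$, and a dot is a full contraction. The definitions imply

$$N_j=N_B+\partial\wedge z_j+i\,w_j^+\wedge w_j^-,\qquad X_j^+=\nabla\wedge w_j^++i\,z_j\wedge w_j^+ .\tag{2}$$

In real components $u^a$, $X^a$ ($a=1,\dots,6$), with $f^{abc}$ the structure constants of $su(2)\oplus su(2)$, this reads

$$\nabla\wedge u^a=Y^a+\tfrac12f^{abc}\,u^b\wedge u^c .\tag{3}$$

Here $Y^a=X^a-N_B$ along the two $\tau^3$ directions, and $Y^a=X^a$ otherwise. We collect $u^A=(\partial h,u^a)$ and $X^I=(N_B,X^a)$. Each $u^A$ and $\nabla$ counts as $p$, each field strength as $p^2$, and $h$ as $p^0$. Lorentz scalars have even order.

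CP is a spatial reflection combined with

$$C:\ (h,z_j,w_j^\pm,N_r,X_j^\pm,G)\to(h,-z_j,-w_j^\mp,-N_r,-X_j^\mp,-G^T).\tag{4}$$

An operator is therefore CP-odd if it is C-odd without an $\epsilon$ tensor, or C-even with one.

Equation (3), the Bianchi identities and the commutator $[\nabla,\nabla]$ reduce all derivatives to

$$\nabla_{(\mu_1}\cdots\nabla_{\mu_n}u^A_{\nu)},\qquad\nabla_{(\mu_1}\cdots\nabla_{\mu_n}X^I_{\nu)\rho},\tag{5}$$

and their gluonic analogues. We call these *letters*. Their linearly independent components are algebraically independent. Indeed, in Fock–Schwinger gauge each one is an independent Taylor coefficient of the fields, up to products of lower ones.

## III. The effective Lagrangian

We expand $\mathscr L_{\rm chiral}=\mathscr L_0+\Delta\mathscr L_4+\Delta\mathscr L_6+\dots$, with the general leading term

$$\mathscr L_0=\mathscr L_{\rm YM}-V+\tfrac12Z_0(\partial h)^2+b_j\,z_j\cdot\partial h+\tfrac12Z_{jk}\,z_j\cdot z_k+M_{jk}\,w_j^-\cdot w_k^+ .\tag{6}$$

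Here $\mathscr L_{\rm YM}$ contains the canonical gauge kinetic terms. All other coefficients depend on $h$, $M$ is Hermitian, and the quadratic form in $u^A$ is positive definite at $h=0$. Mixed products of two field strengths belong to $\Delta\mathscr L_4$. The equations of motion (EOM) have the form

$$
\begin{gathered}
\nabla\cdot u^A=\Gamma^A_{BC}(h)\,u^B\cdot u^C+O(p^0),\qquad
\nabla_\mu X^{a\mu\nu}=f^{abc}u^b_\mu X^{c\mu\nu}+O(p),\\
\partial_\mu N_B^{\mu\nu}=O(p),\qquad\nabla_\mu G^{\mu\nu}=0 .
\end{gathered}\tag{7}
$$

Two operators are equivalent *off shell* if they differ by the divergence of a gauge-invariant current. They are equivalent *on shell* if they differ in addition by terms vanishing on the EOM and by operators of lower order, which only shift earlier coefficients. With these definitions the topological terms $N_B\cdot\tilde N_B$ and $G\cdot\tilde G$ are retained.

**On shell, the independent letters are the traceless parts of (5).** At the linear level, the traces are the derivatives of $\nabla\cdot u$ and $\nabla_\mu X^{\mu\nu}$, related only through $\partial_\mu\partial_\nu X^{\mu\nu}=0$. Replace a basis of them by the corresponding derivatives of the full EOM. This change of variables is triangular, because the added terms have lower order, or equal order and more letters.

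By induction on the order, the new variables generate every derivative of the EOM. A commutator acting on an equation gives equations with fewer derivatives. So does the divergence of a gauge-field equation, by the Noether identity. Imposing the EOM thus sets the new variables to zero and constrains nothing else.

### A. $SU(2)_L$–$SU(2)_R$ interplay at order $p^2$: $\mathscr L_0$

The CP-odd coefficients in (6) are $b_L$, $b_R$ and $\mathrm{Im}\,M_{LR}$. The redefinition $\mathbf U_j\to\mathbf U_je^{i\alpha_j(h)\tau^3/2}$, used for a single $SU(2)$ in Ref. [3], sends $z_j\to z_j+\alpha_j'\partial h$ and $w_j^+\to e^{-i\alpha_j}w_j^+$. Hence

$$b\to b+Z\alpha',\qquad M_{LR}\to e^{i(\alpha_L-\alpha_R)}M_{LR},$$

and the following function is invariant:

$$\mathcal I(h)=\mathrm{Im}(M_{LR}^*M_{LR}')-|M_{LR}|^2\big[(Z^{-1}b)_L-(Z^{-1}b)_R\big].\tag{8}$$

**Result 1.** *These redefinitions can make $\mathscr L_0$ CP-invariant if and only if $\mathcal I\equiv0$.*

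Necessity follows from the invariance of $\mathcal I$. Conversely, choose $\alpha'=-Z^{-1}b$, so that $b=0$. Then $\mathcal I\equiv0$ says that $M_{LR}$ vanishes or has a constant phase, which a constant $\alpha$ removes.

The invariant is physical. In the frame $b=0$, let $\mathcal M_{jk}=g_jg_kM_{jk}$. The $W$ masses $m_{1,2}^2$ are the eigenvalues of $\mathcal M(0)$, and $y=\mathcal M'(0)$ is the $hWW$ coupling matrix. The Yang–Mills $ZWW$ coupling matrix is $T=\mathrm{diag}(t_L,t_R)$ in the $L,R$ basis. Evaluating $\mathrm{Tr}([\mathcal M(0),y]\,T)$ in this basis and in the mass basis gives

$$(m_2^2-m_1^2)\,\mathrm{Im}(y_{12}T_{21})=(t_L-t_R)\,g_L^2g_R^2\,\mathcal I(0).\tag{9}$$

Thus $\mathcal I(0)$ measures the relative phase of the $W'Wh$ and $W'WZ$ vertices. With one $SU(2)$, the term $z\cdot\partial h$ can be removed from the bosonic Lagrangian. With left–right mixing, dropping the $b_j$ while keeping $M$ real, as in Ref. [8], loses a physical function.

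### B. The basis at order $p^4$: $\Delta\mathscr L_4$

We sort the products $u^A\cdot u^B$ by charge and C parity:

$$
\begin{aligned}
e_\alpha&\in\{(\partial h)^2,\ z_j\cdot z_k,\ \mathrm{Re}(w_j^+\cdot w_k^-)\}&&\text{7, neutral and C-even},\\
o_\beta&\in\{z_j\cdot\partial h,\ \mathrm{Im}(w_L^+\cdot w_R^-)\}&&\text{3, neutral and C-odd},\\
v_\gamma&\in\{z_j\cdot w_k^+,\ i\,\partial h\cdot w_k^+\}&&\text{6, charge one},\\
q_\delta&\in\{w_j^+\cdot w_k^+\}&&\text{3, charge two}.
\end{aligned}
$$

$C$ acts on $v_\gamma$ and $q_\delta$ by complex conjugation.

**Table I.** CP-odd structures at order $p^4$.

| | Structure | Number |
|---|---|---|
| $\mathcal O_1$ | $N_r\cdot\tilde N_s$, $r\le s$ | 6 |
| $\mathcal O_2$ | $\mathrm{Re}(X_j^+\cdot\tilde X_k^-)$, $j\le k$ | 3 |
| $\mathcal O_3$ | $g_s^2\,G\cdot\tilde G$ | 1 |
| $\mathcal O_4$ | $\mathrm{Im}(X_L^+\cdot X_R^-)$ | 1 |
| $\mathcal O_5$ | $\tilde N_r\cdot\mathrm{Im}(w_j^+\wedge w_k^-)$, $j\le k$ | 9 |
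| $\mathcal O_6$ | $\mathrm{Im}[\tilde X_j^-\cdot(z_k\wedge w_l^+)]$ | 8 |
| $\mathcal O_7$ | $\mathrm{Re}[X_j^-\cdot(z_k\wedge w_l^+)]$ | 8 |
| $\mathcal O_8$ | $N_r\cdot(z_L\wedge z_R)$, $\ N_r\cdot\mathrm{Re}(w_L^+\wedge w_R^-)$ | 6 |
| $\mathcal O_9$ | $\mathrm{Re}\,\epsilon(z_L,z_R,w_L^+,w_R^-)$, $\ \epsilon(w_L^+,w_L^-,w_R^+,w_R^-)$ | 2 |
| $\mathcal O_{10}$ | $e_\alpha o_\beta$ | 21 |
| $\mathcal O_{11}$ | $\mathrm{Im}(v_\gamma v_{\gamma'}^*)$, $\gamma<\gamma'$ | 15 |
| $\mathcal O_{12}$ | $\mathrm{Im}(q_\delta q_{\delta'}^*)$, $\delta<\delta'$ | 3 |
| | **On-shell total** | **83** |
| $\mathcal O_{13}$ | $\Box h\,\nabla\cdot z_j$, $\ \mathrm{Im}(\nabla\cdot w_L^+\,\nabla\cdot w_R^-)$ | 3 |
| $\mathcal O_{14}$ | $o_\beta\Box h$, $\ e_\alpha\nabla\cdot z_j$, $\ \mathrm{Re}(v_\gamma\nabla\cdot w_j^-)$ | 29 |
| $\mathcal O_{15}$ | $\mathrm{Im}[X_j^-\cdot(\partial h\wedge w_k^+)]$ | 4 |
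| | **Off-shell total** | **119** |

The 106 CP-even on-shell structures are:

- $\mathcal O_1$–$\mathcal O_8$ with one field strength exchanged for its dual (42);
- $\mathrm{Im}\,\epsilon(z_L,z_R,w_j^+,w_k^-)$ (3);
- the products $ee$, $oo$, $\mathrm{Re}(vv^*)$ and $\mathrm{Re}(qq^*)$ (61).

Off shell there are 42 more:

- $(\Box h)^2$, $\nabla\cdot z_j\,\nabla\cdot z_k$ and $\mathrm{Re}(\nabla\cdot w_j^+\,\nabla\cdot w_k^-)$ (7);
- $e_\alpha\Box h$, $o_\beta\nabla\cdot z_j$ and $\mathrm{Im}(v_\gamma\nabla\cdot w_j^-)$ (25);
- $N_r\cdot(\partial h\wedge z_j)$ and $\mathrm{Re}[X_j^-\cdot(\partial h\wedge w_k^+)]$ (10).

**Result 2.** *Off shell, every operator of order $p^4$ is equivalent to a sum $\sum_nC_n(h)\mathcal O_n$ over the $119+148$ structures. On shell the $83+106$ structures suffice, for any $\mathscr L_0$ of the form (6). The functions $C_n$ are unique apart from relations that affect only the constants $C_n(0)$. There are exactly 14 CP-odd and 3 CP-even such relations off shell, and 16 CP-odd and 13 CP-even on shell.*

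**Off-shell reduction.** Let $D^A=\nabla\cdot u^A$, and let $S^A$ be the symmetric traceless part of $\nabla u^A$. The scalars of order $p^4$, with or without $\epsilon$, have the types

$$\Box D;\quad SS,\ u\cdot\nabla D,\ u\cdot(\nabla\cdot X),\ DD,\ XX;\quad Suu,\ Duu,\ Xuu;\quad uuuu.\tag{10}$$

Gluons enter only in $XX$. The currents of order $p^3$ have the types $\nabla D$, $\nabla\cdot X$, $Su$, $Du$, $Xu$ and $uuu$.

Adding $\partial_\nu$ of an antisymmetric tensor to a current leaves its divergence unchanged. The tensors $\mathcal FX$ and $\mathcal F\,u\wedge u$ remove the currents $\nabla\cdot X$ and $S^{[A}u^{B]}$. Their duals remove the $\epsilon$-currents containing $\partial h$, since $\mathcal F'$ is arbitrary. The remaining currents are neutral combinations of the following, where $T_A=S^A_{\mu\nu}u^{B\mu}u^{C\nu}$ and cyclically.

| Type | Current | Distinguished term in its divergence |
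|---|---|---|
| 1 | $\mathcal F\,\nabla^\mu D^A$ | $\mathcal F\,\Box D^A$ |
| 2 | $\mathcal F\,(S^{A\mu\nu}u^B_\nu+S^{B\mu\nu}u^A_\nu)$ | $2\mathcal F\,S^A\cdot S^B$ |
| 3 | $\mathcal F\,D^Au^{B\mu}$ | $\mathcal F\,u^B\cdot\nabla D^A$ |
| 4 | $\mathcal F\,X^{I\mu\nu}u^A_\nu$ | $\mathcal F\,u^A_\nu\nabla_\mu X^{I\mu\nu}$ |
| 5 | $\mathcal F\,u^{A\mu}\,u^B\cdot u^C$ | $\mathcal F\,(T_B+T_C)$ |
| 6 | $\mathcal F\,\tilde X^{I\mu\nu}u^a_\nu$, $\ \mathcal F\,\epsilon^{\mu\nu\rho\sigma}u^a_\nu u^b_\rho u^c_\sigma$ | none |

No distinguished term occurs in the divergence of a later type. For each of types 1–5, the map from currents to the corresponding class of scalars is bijective. For type 5 this follows from

$$2T_A=(T_A+T_B)+(T_A+T_C)-(T_B+T_C).$$

Types 1–5 therefore eliminate exactly five classes in (10), and cannot enter a relation among the others.

A current of type 6 is $\sum_n\mathcal F_nJ_n$, with $J_n$ independent of $h$. Its divergence is

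$$\sum_n\big(\mathcal F_n'\;\partial h\cdot J_n+\mathcal F_n\;\partial\cdot J_n\big).\tag{11}$$

The $\partial h\cdot J_n$ form a basis of the $\epsilon$-structures containing $\partial h$, while the $\partial\cdot J_n$ contain no $\partial h$. So (11) eliminates those structures, and gives a relation among the rest only for constant $\mathcal F_n$. The surviving neutral monomials, separated by (4), are the $119+148$ listed above.

**Relations among constants.** The $J_n$ are dual to the neutral three-forms with constant coefficients built from $u^a$ and $X^I$. By (3), we may take $u^a$, $\nabla\wedge u^a$ and $N_B$ as generators of the algebra of such forms.

Modulo $N_B$, the exterior derivative acts as $u^a\mapsto\nabla\wedge u^a\mapsto0$, which has no cohomology in positive degree. A closed neutral form of positive degree is thus exact up to $N_B$ times another closed form. By induction, the cohomology is spanned by the powers of $N_B$.

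The numbers of (C-even, C-odd) neutral forms of degree one, two and three are $(0,2)$, $(2,6)$ and $(16,6)$. Accounting for the C-odd class $N_B$, the closed three-forms number $(2,6-2-1)=(2,3)$. The independent $\partial\cdot J_n$ then number $(14,3)$. They contain $\epsilon$, so 14 are CP-odd and 3 are CP-even.

**On-shell reduction.** Section III C shows that currents of higher order give no further relations. Now $D$ and $\nabla\cdot X$ are no longer letters. Types 1 and 3 disappear, as do $\mathcal O_{13}$, $\mathcal O_{14}$ and their CP-even analogues. Types 2, 5 and 6 act as before.

The tensor $\mathcal FX$ now removes the currents $X^{\mu\nu}\partial_\nu h$. By (3) and (7), the remaining currents of type 4 obey (11), again with no $\partial h$ in $\partial\cdot J_n$. They eliminate $\mathcal O_{15}$ and its ten CP-even analogues. The relations that remain come from

$$J^\mu=(\lambda_{ab}Y^a+\lambda_bN_B)^{\mu\nu}u^b_\nu$$

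with constant $\lambda$. There are 10 C-even and 4 C-odd neutral currents of this form.

It remains to find those with $\partial\cdot J=0$ at order $p^4$. The two-letter part of $\partial\cdot J$ is $\frac12(\lambda_{ab}Y^a+\lambda_bN_B)\cdot Y^b$. It vanishes only if $\lambda_b=0$ and $\lambda_{ab}=-\lambda_{ba}$. The $Yuu$ part is then

$$\tfrac12\,Y^{d\mu\nu}u^c_\mu u^b_\nu\,\big(\lambda_{ab}f^{acd}+\lambda_{ac}f^{adb}+\lambda_{ad}f^{abc}\big).$$

Its vanishing is the two-cocycle condition for $su(2)\oplus su(2)$. Whitehead's lemma gives $\lambda_{ab}=\xi_ef^{eab}$, and neutrality puts $\xi$ along the two $\tau^3$ directions. The resulting two C-odd currents are proportional to $\partial_\nu N_j^{\mu\nu}$ up to lower order, so they are conserved at this order.

This leaves 10 CP-even and 2 CP-odd new relations, which completes Result 2. They generalize the EOM relations of the Higgsless theory [15].

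**Comparison with Ref. [10].** That list has 80 entries $\mathcal S$ of order $p^4$, so at least 39 functions are missing off shell.

The EOM do not repair this. Only 32 entries contain a field strength. Two of them, $\mathcal S_{7,L}$ and $\mathcal S_{7,R}$, have the form $\partial\mathcal F\cdot J$ with $J$ one of the conserved currents just found, and are trivial on shell. The other 30 reduce to $\mathcal O_1$–$\mathcal O_8$.

The remaining 48 entries are sums of products of two scalars $D^A$ or $u^A\cdot u^B$, each with $|Q|\le1$. By (7) they never produce $\mathcal O_1$–$\mathcal O_9$ or $\mathcal O_{12}$.

The list therefore reaches at most 30 of the 44 functions in $\mathcal O_1$–$\mathcal O_9$, and none of the three in $\mathcal O_{12}$. At least 17 on-shell functions are missing, whatever $\mathscr L_0$ is.

### C. Higher orders: $\Delta\mathscr L_d$ for $d\ge6$

The traceless letters are also those of a free theory of Maxwell fields and massless scalars, with every scalar differentiated. In that theory, consider the gauge-singlet antisymmetric tensors of rank $k$ and order $p^{d-k}$. We call $d$ their *degree*. The divergence $\delta_0$ lowers $k$, preserves $d$ and squares to zero. Let $H_k^d$ be its homology. Then $H_0^d$ is the space of free operators modulo total derivatives.

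**Result 3.** *For every $d\ge6$ and every $\mathscr L_0$ of the form (6), a basis of $H_0^d$, homogeneous in the number of letters and multiplied by arbitrary functions of $h$, is an on-shell basis at order $p^d$. There are no relations, even among the constants.*

**Vanishing of $H_k^d$ for $k\ge1$, $d>4$.** First allow undifferentiated scalars. Each free field and its derivatives then form a unitary representation of the conformal algebra, and so does any tensor product. In radial quantization $K_\mu=P_\mu^\dagger$ and $[K_\mu,P_\nu]=2\delta_{\mu\nu}\Delta-2L_{\mu\nu}$, where $\Delta$ is the scaling dimension.

Let $\theta_\mu$ and $\iota_\mu$ add and remove an antisymmetric index, so that $\delta_0=P_\mu\iota_\mu$. On covariant tensors $L_{\mu\nu}$ acts as $-(\theta_\mu\iota_\nu-\theta_\nu\iota_\mu)$. Consequently $\theta_\mu\iota_\nu L_{\mu\nu}=k(4-k)$, and

$$\{\delta_0,\delta_0^\dagger\}=P_\mu K_\mu+\theta_\mu\iota_\nu[K_\mu,P_\nu]=P_\mu K_\mu+2k(\Delta+k-4).\tag{12}$$

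Since $\Delta+k\ge d>4$, this operator is strictly positive. It commutes with $\delta_0$, so every closed tensor is exact.

Now let $\Phi$ be the span of a scalar and its derivatives, and $\Phi'$ the span of the derivatives alone. For any product $\mathcal P$ of the other fields, the sequence $0\to\Phi'\to\Phi\to\mathbb C\to0$ gives an exact sequence

$$H_{k+1}^d(\mathcal P)\to H_k^d(\Phi'\otimes\mathcal P)\to H_k^d(\Phi\otimes\mathcal P).\tag{13}$$

Induction on the number of factors $\Phi'$ proves the vanishing. Bose symmetrization and projection on singlets select direct summands, so they preserve it. For $k=0$, Eq. (13) also shows that $H_0^d$ embeds in the space of ordinary contact amplitudes.

**Passage to the interacting theory.** Define the leading part of an expression by first taking the highest degree, and then the fewest letters. The true on-shell divergence is $\delta=\delta_0+\delta'$. Here $\delta_0$ treats $\mathcal F(h)$ as a constant, while $\delta'$ lowers the degree or adds letters at fixed degree.

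The leading part of an operator is a combination of basis elements plus some $\delta_0J$. Subtracting that combination and $\delta J$, and repeating, proves completeness. The process ends because the number of letters is bounded by the order.

For independence, suppose that a combination of basis elements of degrees $\ge6$, plus terms of degree $\le4$, equals $\delta J$. Let the leading part $J_0$ of $J$ have degree $\ge6$. Basis elements more leading than $J_0$ must have zero coefficients. Those at the level of $J_0$ sum to $\delta_0J_0$, so their coefficients vanish too, and $\delta_0J_0=0$.

Since $H_1^d=0$, we have $J_0=\delta_0\Sigma$ for some $\Sigma$. The current $J-\delta\Sigma$ has the same divergence and a lower leading part. After finitely many steps $J$ has degree $\le4$, and all coefficients of degree $\ge6$ vanish. This proves Result 3, and justifies the restriction to currents of order $p^3$ in Section III B.

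**Counting.** As the higher homology vanishes, $\dim H_0^d$ is an Euler characteristic. For $d\ge6$, the numbers $n_d^\pm$ of CP-even and CP-odd functions are thus given exactly by

$$n_d^+\pm n_d^-=[t^d]\int_\pm dg\,d\gamma\;\det(1-tg)\,\exp\sum_{n\ge1}\frac{\ell(t^n,g^n,\gamma^n)}n .\tag{14}$$

The character of the letters is

$$\ell=\chi_u(\gamma)\,(\Pi-1)+\chi_X(\gamma)\big[1+(t\,\mathrm{tr}\,g-1-t^2)\,\Pi\big],\qquad\Pi=\frac{1-t^2}{\det(1-tg)} .$$

The integral $\int_+$ is the Haar average over $g\in SO(4)$ and $\gamma\in U(1)\times SU(3)$, and $\int_-$ is the average over the coset containing CP. The characters $\chi_u$ and $\chi_X$ are those of $u^A$ and $(X^I,G)$.

**The basis at order $p^6$.** Let $\mathsf U$ and $\mathsf X$ be the seven-dimensional spaces labelled by $A$ and $I$. Put $\mathsf P=\mathrm{Sym}^2\mathsf U$ and $(AB)=u^A\cdot u^B$, and let $\mathsf U_{[\lambda]}$ denote tensors of Young symmetry $\lambda$.

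Each structure in Table II is contracted with the neutral tensors of the indicated space. We denote their number by $n$ and the trace of $C$ on them by $\tau$. Then $(n\pm\tau)/2$ of them have $C=\pm1$.

**Table II.** Minimal basis at order $p^6$. A star means that the structure with one dual field strength is also included, giving $n$ operators of each CP parity. The summand $1$ is the gluonic singlet.

| | Structure | Space | $n$ | $\tau$ | Even | Odd |
|---|---|---|---|---|---|---|
| 1 | $(AB)(CD)(EF)$ | $\mathrm{Sym}^3\mathsf P$ | 796 | 68 | 432 | 364 |
| 2 | $(AB)\,\epsilon(u^C,u^D,u^E,u^F)$ | $\mathsf U_{[3,1,1,1]}$ | 202 | 8 | 97 | 105 |
| 3 | $(BC)\,u^A\cdot\nabla(DE)$ | $\mathsf U\otimes\Lambda^2\mathsf P$ | 582 | 6 | 294 | 288 |
| 4 | $\epsilon^{\mu\nu\rho\sigma}(u^{[A}\cdot\nabla_\mu u^{B]})u^C_\nu u^D_\rho u^E_\sigma$ | $\mathsf U_{[2,2,1]}$ | 122 | −6 | 64 | 58 |
| 5 | $\nabla(AB)\cdot\nabla(CD)$ | $\mathrm{Sym}^2\mathsf P$ | 100 | 22 | 61 | 39 |
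| 6 | $(u^C\cdot\nabla_\mu u^A)(u^D\cdot\nabla^\mu u^B)$ | $\Lambda^4\mathsf U$ | 13 | 3 | 8 | 5 |
| 7★ | $X^{I\mu\nu}u^A_\mu u^B_\nu\,(CD)$ | $\mathsf X\otimes\Lambda^2\mathsf U\otimes\mathsf P$ | 948 | | 948 | 948 |
| 8★ | $X^{I\mu\nu}(u^{[A}\cdot\nabla_\mu u^{B]})u^C_\nu$ | $\mathsf X\otimes\mathsf U_{[2,1]}$ | 200 | | 200 | 200 |
| 9★ | $X^I\cdot X^J\,(AB)$ | $(\mathrm{Sym}^2\mathsf X\oplus1)\otimes\mathsf P$ | 200 | | 200 | 200 |
| 10★ | $(X^IX^J)^{\mu\nu}u^A_\mu u^B_\nu$ | $\Lambda^2\mathsf X\otimes\Lambda^2\mathsf U$ | 123 | | 123 | 123 |
| 11 | $(X^IX^J)^{\mu\nu}u^A_\mu u^B_\nu$ | $(\mathrm{Sym}^2\mathsf X\oplus1)\otimes\mathsf P$ | 200 | 36 | 118 | 82 |
| 12 | $(X^I\tilde X^J)^{\mu\nu}u^A_\mu u^B_\nu$ | $\Lambda^2\mathsf X\otimes\mathsf P$ | 148 | 4 | 72 | 76 |
| 13★ | $(X^IX^JX^K)^\mu{}_\mu$ | $\Lambda^3\mathsf X\oplus1$ | 14 | | 14 | 14 |
| | **Total** | | | | **2631** | **2502** |

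By Result 3, it suffices to derive the table in the free theory.

- **Rows 1, 2, 7 and 9–13.** There is no spare derivative, hence no total-derivative relation. These rows are the independent Lorentz contractions, found by splitting each $X$ into self-dual and anti-self-dual parts. In row 2 the Schouten identity removes $[2,1,1,1,1]$ from $\mathsf P\otimes\Lambda^4\mathsf U$.
- **Row 3.** The inversion used for type 5 identifies the monomials $Su^4$ without $\epsilon$ with $\mathsf U\otimes\mathsf P\otimes\mathsf P$. The divergences of $u^A(BC)(DE)$ remove exactly the part symmetric in the two pairs.
- **Row 4.** The parity-odd five-scalar amplitudes are $\epsilon(p_1,p_2,p_3,p_4)$ times one of the five Mandelstam invariants. They form the irreducible representation $[3,2]\otimes\mathrm{sgn}=[2,2,1]$ of $S_5$. The displayed structure has a non-zero amplitude, so it generates them.
- **Rows 5 and 6.** Cubic polynomials with $s+t+u=0$ have the basis $s^3$, $t^3$, $u^3$, $(s-t)(t-u)(u-s)$. Row 5 gives the first three and row 6 the last.
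- **Row 8.** For each helicity, the amplitudes are $X_{\mu\nu}p_2^\mu p_3^\nu$ times $s$ or $t$. They form the representation $[2,1]$ of $S_3$, which the displayed structure generates.
- **Other classes.** These have at most three letters and spare derivatives. They have no contact amplitudes, since all Mandelstam invariants vanish.

To evaluate $n$ and $\tau$, write $(m_0;m_1,m_2)_\tau$ for a space with $m_Q$ states of each charge $\pm Q$. Equation (4) gives

$$
\begin{gathered}
\mathsf U=\Lambda^6\mathsf U=(3;2)_{-1},\qquad\mathsf P=(10;6,3)_4,\qquad\Lambda^2\mathsf P=(90;78,\dots)_{-6},\\
\Lambda^2\mathsf U=\Lambda^5\mathsf U=(7;6,1)_{-3},\qquad\Lambda^3\mathsf U=\Lambda^4\mathsf U=(13;8,3)_3,\\
\mathsf X=(3;2)_{-3},\qquad\Lambda^2\mathsf X=(7;6,1)_1,\qquad\mathrm{Sym}^2\mathsf X\oplus1=(11;6,3)_9 .
\end{gathered}
$$

For a tensor product, $n=m_0m_0'+2\sum_{Q>0}m_Qm_Q'$ and the traces multiply. The mixed symmetries follow from the character identities

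$$
\begin{gathered}
\mathsf U_{[3,1,1,1]}=\mathsf P\,\Lambda^4\mathsf U-\mathsf U\,\Lambda^5\mathsf U+\Lambda^6\mathsf U,\\
\mathsf U_{[2,2,1]}=\Lambda^2\mathsf U\,\Lambda^3\mathsf U-\mathsf U\,\Lambda^4\mathsf U,\qquad
\mathsf U_{[2,1]}=\mathsf U\,\Lambda^2\mathsf U-\Lambda^3\mathsf U .
\end{gathered}
$$

In row 1, the charge assignments $(0,0,0)$, $(0,1,-1)$, $(0,2,-2)$ and $\pm(1,1,-2)$ give $n=220+360+90+126$. The trace is $\tau=(4^3+3\cdot4\cdot28+2\cdot4)/6$.

As a check, remove $SU(2)_R$, so that $\mathsf U$ and $\mathsf X$ become $(2;1)$. At order $p^4$ our construction then gives 15, 8 and 10 operators with zero, one and two field strengths. At order $p^6$ it gives 114, 164, 130 and 6 operators with zero to three field strengths. These agree with Refs. [4,5].

### D. Integrating out the heavy right-handed fields

Work in the frame $b=0$, at momenta well below the heavy masses. At order $p^2$ the right-handed currents appear algebraically in (6). Dropping the label $L$ on the light fields, the solution is

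$$w_R^+=\kappa\,w^+,\qquad z_R=\zeta\,z,\qquad\kappa(h)=-\frac{M_{RL}}{M_{RR}},\qquad\zeta(h)=-\frac{Z_{RL}}{Z_{RR}} .\tag{15}$$

Equation (2) then gives

$$
\begin{aligned}
N_R&=(1-\zeta)N_B+\zeta N_L+\zeta'\,\partial h\wedge z+i(|\kappa|^2-\zeta)\,w^+\wedge w^-,\\
X_R^+&=\kappa X^++\kappa'\,\partial h\wedge w^+-i\kappa(1-\zeta)\,z\wedge w^+ .
\end{aligned}\tag{16}
$$

Corrections to (15) are of order $p^3$ and, by stationarity, affect the Lagrangian only at order $p^6$. Substituting (15) and (16) therefore gives the tree-level theory through $p^4$, exactly in $\kappa(h)$ and $\zeta(h)$.

**The leading-order phase survives.** Since $\mathrm{Im}(\kappa^*\kappa')=-\mathcal I/M_{RR}^2$, the kinetic term $-X_R^+\cdot X_R^-/(2g_R^2)$ has the CP-odd part

$$-\frac{\mathcal I(h)}{g_R^2M_{RR}^2}\Big\{\mathrm{Im}\big[X^-\cdot(\partial h\wedge w^+)\big]+(1-\zeta)\,\mathrm{Re}\big[(\partial h\wedge w^+)\cdot(z\wedge w^-)\big]\Big\}.\tag{17}$$

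The first term is of the type $\mathcal S_{7,L}$ and is trivial on shell at this order. The second is an $hZWW$ contact interaction in the classes $\mathcal O_{10}$ and $\mathcal O_{11}$. It cannot be removed, by the argument of Section III B applied to one $SU(2)$.

**The electric dipole coupling of the $W$.** Set $h=z=0$, rephase $\kappa$ to be real, and put $(\kappa_B,\kappa_L,\kappa_R)=(0,1,\kappa)$ and $\Omega=i\,w^+\wedge w^-$. Then

$$N_r=N_B+\kappa_r^2\,\Omega,\qquad X_j^+=\kappa_jX^+,\qquad\mathrm{Im}(w_j^+\wedge w_k^-)=-\kappa_j\kappa_k\,\Omega .$$

Integration by parts turns $X^+\cdot\tilde X^-$ into $-\tilde N_B\cdot\Omega$. Only $\mathcal O_1$, $\mathcal O_2$ and $\mathcal O_5$ contribute to the CP-odd $WW\gamma$ vertex.

Canonical fields are given by $N_B=eF$ and $w^\pm=gW^\pm$, with $g^{-2}=g_L^{-2}+\kappa^2g_R^{-2}$. To first order in the coefficients $C_n(0)$, the coupling $-ie\tilde\kappa_\gamma W^+_\mu W^-_\nu\tilde F^{\mu\nu}$ [16] has

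$$\tilde\kappa_\gamma=-2g^2\Big[\sum_{r\le s}C_1^{rs}(\kappa_r^2+\kappa_s^2)-\sum_{j\le k}\kappa_j\kappa_k\Big(C_2^{jk}+\sum_rC_5^{r,jk}\Big)\Big].\tag{18}$$

In the notation of Ref. [10], $\kappa=-\varepsilon$, and at $h=0$

$$\mathcal S_{1,j}=2\mathcal O_1^{Bj},\qquad\mathcal S_{8,j}=2\mathcal O_1^{jj},\qquad\mathcal S_{8(1)}=2\mathcal O_1^{LR},\qquad\mathcal S_{W,LR}=-\tfrac12\mathcal O_1^{LR}-\mathcal O_2^{LR}.$$

Restricted to that list, Eq. (18) becomes

$$\tilde\kappa_\gamma=-4g^2\Big[c_{1,L}+2c_{8,L}+(1+\varepsilon^2)\,c_{8(1)}-\tfrac14(1+\varepsilon)^2c_{W,LR}+\varepsilon^2(c_{1,R}+2c_{8,R})\Big].\tag{19}$$

The first two terms reproduce Ref. [10]. The combination $c_{8(1)}-c_{W,LR}/4$ also survives as $\varepsilon\to0$, because $N_R$ tends to $N_B$. This corrects the statement there that only left-handed operators affect the low-energy gauge self-couplings. Unsuppressed mixed terms of this kind already appear in the first-order matching of Ref. [8]. Electric dipole moment bounds on $\tilde\kappa_\gamma$ constrain the whole bracket in (18).

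## IV. Conclusions

We have classified the bosonic operators of the non-linear left–right theory with a light Higgs. CP violation begins at order $p^2$, through the single function $\mathcal I(h)$. On shell there are 83 CP-odd functions at order $p^4$, with 16 relations among their constant terms, and 2502 unconstrained ones at order $p^6$. From order $p^6$ on, the basis is independent of the leading Lagrangian and is counted exactly by Eq. (14).

At least 17 of the on-shell $p^4$ functions lie outside the previous CP-odd list. At low energies, the leading-order phase leaves an $hZWW$ interaction, and mixed left–right operators contribute to the $W$ electric dipole coupling without suppression by the mixing.

Fermionic operators have not been classified here. If fermions are present but such operators are omitted, the off-shell basis of Table I is the one to use.
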